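\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\sm}{\setminus}
\newcommand{\cF}{\mathcal{F}}

\title{Packing $n/2$ cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Haj\'os from the 1960s predicts that in any graph on $n$ vertices one can cover everything but a forest with at most $n/2$ edge-disjoint cycles. We prove an approximate version which holds for all graphs and keeps the conjectured number of cycles: at most $n/2$ edge-disjoint cycles cover all but $O(n\log^C d)$ edges, where $d$ is the average degree and $C$ is an absolute constant. This improves a bound of $O(n^{2-1/10})$ due to Conlon, Fox and Sudakov.
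\end{abstract}

\section{Introduction}

The complete graph on $n$ vertices cannot be decomposed, that is, edge partitioned, into fewer than $(n-1)/2$ paths and cycles. A classical theorem of Lov\'asz~\cite{L68} says that no graph is essentially worse.

\begin{theorem}[Lov\'asz]
Any $n$-vertex graph is an edge-disjoint union of at most $n/2$ paths and cycles.
\end{theorem}

The same paper records the conjecture that paths are needed only for reasons of parity.

\begin{conjecture}[Haj\'os]
Any $n$-vertex graph in which all degrees are even is an edge-disjoint union of at most $n/2$ cycles.
\end{conjecture}

Equivalently, every $n$-vertex graph should decompose into at most $n/2$ cycles and a forest. The conjecture is known for some special classes, such as planar graphs~\cite{S92}. Fan~\cite{F03} proved the variant in which the cycles may share edges, and Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO} obtained the bound $n/2+o(n)$ when the minimum degree is linear in $n$.

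For general graphs, most work has concerned the weaker conjecture of Erd\H{o}s and Gallai (see~\cite{EGP}) that $O(n)$ cycles and single edges suffice. The easy bound $O(n\log n)$ was lowered to $O(n\log\log n)$ by Conlon, Fox and Sudakov~\cite{CFS}. Buci\'c and Montgomery~\cite{BM} reached $O(n\log^* n)$ by showing that, in a graph of average degree $d$, some $O(n)$ edge-disjoint cycles cover all but $n\log^{O(1)}d$ edges. The Erd\H{o}s--Gallai conjecture has now been proved, in preprints by OpenAI~\cite{OAI} and by Kim~\cite{K26}. This settles Haj\'os' conjecture up to a constant factor.

Much less is known if only $n/2$ cycles are allowed. The key lemma of~\cite{CFS} shows that $n/2$ edge-disjoint cycles can cover all but $O(n^{2-1/10})$ edges. Conlon, Fox and Sudakov pointed to this as a step towards Haj\'os' conjecture and raised the problem of strengthening it. We know of no later improvement with this number of cycles. Our result brings the number of uncovered edges to within a polylogarithmic factor of the conjectured bound.

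\begin{theorem}\label{main}
There is a constant $C$ such that, for all $d\geq 2$, every $n$-vertex graph of average degree at most $d$ can be decomposed into at most $n/2$ cycles and $O(n\log^C d)$ edges.
\end{theorem}

The constant $1/2$ is best possible: in a disjoint union of copies of $K_{d+1}$, any $(1/2-\epsilon)n$ cycles miss at least $(\epsilon d-1/2)n$ edges. The same example shows why an asymptotic argument is not enough. In a dense graph, each surplus cycle can cost $n$ edges, so we may exceed $n/2$ by only a polylogarithmic number of cycles. Theorem~\ref{main} does not prove Haj\'os' conjecture itself, and it neither uses nor implies the results of~\cite{K26,OAI}.

In Section~\ref{general}, we derive Theorem~\ref{main} from a stronger statement suited to induction. Sections~\ref{forests}, \ref{ends} and~\ref{expanders} develop the tools, and Section~\ref{proofmain} carries out the induction. All graphs are simple unless we say otherwise, and logarithms are to base $2$. We ignore rounding where it has no effect and make no effort to keep exponents small.

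\section{General graphs}\label{general}

Throughout, $N$ is a sufficiently large integer and $L=\lceil 300\log N\rceil$.

\begin{definition}
A \emph{marking} of a graph is a sequence of disjoint vertex sets $A_0,\dots,A_{\lceil\log N\rceil}$ with $|A_i|\leq 2^i$. We write $A$ for their union. A family of paths is \emph{admissible} if each path joins two distinct vertices of the same $A_i$ and no two paths have a common end.
\end{definition}

\begin{lemma}\label{key}
There is a constant $C_0$ such that the following holds with $\sigma=L^{C_0}$. Every marked graph $G$ on $n\leq N$ vertices can be decomposed into at most $|V(G)\sm A|/2$ cycles, an admissible family of paths and at most $\sigma n\log n$ edges.
\end{lemma}

The idea is to find a set $X$ with a small boundary $B$, cover the edges meeting $X$ by $|X|/2$ cycles, and delete $X$. This turns out to be possible unless many vertices of $X$ are adjacent to nearly all of $X$. In that case, $(|X|+|B|)/2$ cycles may be needed. We then mark $B$ before applying induction. The rest of the graph returns $|B|/2$ fewer cycles, together with at most $|B|/2$ paths ending in $B$, and we extend these paths into $X$ so that they serve as the missing cycles. The condition $|A_i|\leq 2^i$ keeps the number of marked sets small.

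To pass from $\log n$ to $\log d$, we use a standard separator argument (compare~\cite{CFS,K26}).

\begin{lemma}\label{dfs}
Let $t,T$ be positive integers. An $n$-vertex graph with no cycle longer than $t$ can be decomposed into subgraphs of order at most $2T+t$ whose orders sum to at most $(1+t/T)n$.
\end{lemma}

\begin{proof}
We use induction, and may assume that the graph is connected and $n>2T+t$. In a depth-first search tree, take a lowest vertex $v$ with at least $T$ proper descendants. Some union $X$ of subtrees rooted at children of $v$ has $T\leq |X|\leq 2T$. Each neighbor of $X$ outside $X$ is $v$ or one of its $t-1$ nearest ancestors. Take the edges meeting $X$ as one subgraph, delete $X$ and apply induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $d\leq n$ is an integer. Remove cycles longer than $d^3$ while there are any. There are at most $n/(2d^2)$ of them. Apply Lemma~\ref{dfs} with $t=d^3$ and $T=d^5$, and then apply Lemma~\ref{key} to each subgraph, with $A=\emptyset$ and $N=O(d^5)$. We obtain $k\leq n/2+n/d^2$ cycles and $O(n\log^{C_0+1}d)$ edges. If $k>n/2$, the average length of the cycles is at most $d$. Breaking the $\lceil k-n/2\rceil$ shortest into single edges then adds at most $n/d+d\leq 2n$ edges.
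\end{proof}

\section{Linear forests}\label{forests}

In this section, all graphs have at most $N$ vertices. A \emph{linear forest} is a vertex-disjoint union of paths, possibly empty. Isolated vertices are always dropped from it, and its \emph{ends} are its vertices of degree one.

\begin{definition}
A family of edge-disjoint linear forests is \emph{$K$-tame} if each forest has at most $K$ components and each vertex is an end of at most $K$ of the forests.
\end{definition}

We start with a consequence of K\"onig's edge-coloring theorem.

\begin{lemma}\label{konig}
An acyclic digraph with all indegrees and outdegrees at most $k$ can be decomposed into $k$ classes, each a vertex-disjoint union of directed paths, so that each vertex $v$ starts exactly $\max(d^+(v)-d^-(v),0)$ paths and finishes exactly $\max(d^-(v)-d^+(v),0)$.
\end{lemma}

\begin{proof}
Add $k-\max(d^+(v),d^-(v))$ loops at each $v$. By K\"onig's theorem, the arcs can be $k$-colored so that no color enters or leaves a vertex twice. If $d^+(v)\geq d^-(v)$, then every color leaves $v$, so a color entering on a non-loop also leaves on a non-loop. The other case is symmetric. Now delete the loops.
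\end{proof}

\begin{lemma}\label{sparse}
In a graph with $m$ vertices and maximum degree at most $\Delta$, all but at most $Lm$ edges can be partitioned into at most $L^3\Delta$ linear forests, each vertex being an end of at most $L^3$ of them.
\end{lemma}

\begin{proof}
Suppose that the graph is $d$-degenerate with $d\geq L$, and put $\ell=\lfloor d/L\rfloor$. We first describe one \emph{pass}.

Let the \emph{core} be the largest subgraph of minimum degree greater than $12\ell$, and suppose that it has $e>0$ edges. Take a maximal collection of vertex-disjoint paths of length $3\ell$ in the core. The other vertices of the core span no such path, and hence span at most $e/2$ edges. So the collection has at least $e/(2\Delta)$ vertices and at least $e/(3\Delta)$ edges. Remove its edges and repeat. After at most $6\Delta\log N$ collections the core is empty, and what is left is $12\ell$-degenerate.

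Consider the first and last thirds of all the removed paths. By degeneracy, any $j$ of these segments cover at least $j\ell/d\geq j/(2L)$ vertices. By Hall's theorem, we can choose a vertex on each segment so that no vertex is chosen more than $2L$ times. From each path, keep the part between its two chosen vertices. The trimmed edges, at most two thirds of the total, are the input for the next pass.

After at most $5\log N$ passes, only the $12\ell$-degenerate graphs remain. Their union is $(120\ell\log N)$-degenerate, and so $(d/2)$-degenerate. We repeat until the degeneracy is below $L$. This takes at most $5\log^2N$ passes in all, which gives the stated bounds.
\end{proof}

For dense graphs we need close to $\Delta/2$ forests. The use of random layers below is similar to that of Ferber, Fox and Jain~\cite{FFJ}.

\begin{lemma}\label{dense}
Let $p\geq L$ and $m\geq p^{100}$. In a graph with $m$ vertices and maximum degree at most $\Delta$, all but at most $Lm$ edges can be partitioned into a $p^{25}$-tame family of at most $\Delta/2+m/p$ linear forests.
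\end{lemma}

\begin{proof}
Assume that $\Delta\leq m$, and put $\delta=p^{-6}$, $t=\delta^{-3}$, $j=\delta^4m$ and $r=\sqrt{mL}$. While the current maximum degree $\Delta'$ is at least $\delta m$, we run a \emph{phase} in which $j$ forests are removed one at a time. Let $T$ be the set of vertices of degree at least $\Delta'-2j$ at the start of the phase. Their degrees remain at least $(1-4\delta^3)\Delta'$ throughout it.

To find one forest, place each vertex independently in a set $U$ with probability $\delta$, and otherwise in one of $V_1,\dots,V_t$ chosen uniformly. By Chernoff's inequality, with probability at least $1/2$ we have $|V_1|\leq 2m/t$ and the degree of every vertex into each of these sets is within $r$ of its mean. Condition on this event. Each vertex then lies in $U$ with probability at most $2\delta$.

Direct the edges between consecutive $V_i$ forwards and apply Lemma~\ref{konig} with $k=(1-\delta)\Delta'/t+r$, noting that $2r\leq\delta^3k$. The classes contain at most $k|V_1|+2rm\leq 3\delta^3mk$ paths in total. Each vertex of $T\sm U$ lies in at least $(1-5\delta^3)k$ classes. So, for some class, the number of paths plus the number of missed vertices of $T\sm U$ is at most $8\delta^3m$. Shorten its paths to end in $T$, dropping those that avoid $T$, and add the missed vertices as one-vertex paths.

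Each vertex of $T$ has at least $\delta^2m/2$ neighbors in $U$. We will use at most $24\delta^3m$ vertices of $U$, so at least $\delta^2m/4$ of these neighbors are always unused. While there are more than $4\delta^{-2}$ paths, two of them have ends with a common unused neighbor in $U$, and we join them through it. Finally, extend every path at both ends to unused vertices of $U$ which have so far been an end fewer than $64\delta^{-4}$ times. The whole process produces at most $m$ forests, so this restriction excludes at most $\delta^2m/8$ vertices.

Every vertex of $T\sm U$ has degree two in the resulting forest. By Azuma's inequality, with positive probability every vertex of $T$ has degree two in at least $(1-3\delta)j$ forests of the phase. The phase then lowers the maximum degree by at least $2(1-3\delta)j$. Hence at most $\Delta/2+2\delta m$ forests bring the maximum degree below $\delta m$. Apply Lemma~\ref{sparse} to the rest, and split the forests it gives into forests with at most $p^5$ components. This adds at most $L^3\delta m+L^3m/p^5$ forests.
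\end{proof}

\begin{corollary}\label{free}
Let $q\geq L$ and $m\geq q^{200}$. Suppose that the $m$ vertices of a graph of maximum degree at most $\Delta$ are partitioned into $W_1,\dots,W_q$. Then all but at most $qLm$ edges can be partitioned into a $q^{51}$-tame family $\cF_1\cup\dots\cup\cF_q$, where the forests of $\cF_j$ avoid $W_j$ and $|\cF_j|\leq\Delta/(2q)+3m/q^2$.
\end{corollary}

\begin{proof}
Give each edge a uniformly random label among those $j$ for which it avoids $W_j$. With positive probability, each label class has maximum degree at most $\Delta/q+3m/q^2$. Apply Lemma~\ref{dense} to each class with $p=q^2$.
\end{proof}

For very unbalanced bipartite graphs we can remove the error term entirely, provided that a few vertices are set aside. We will use the following consequence of Hall's theorem.
\begin{itemize}
\item[$(*)$] A bipartite graph with two parts of size $u$, in which each vertex has at most $u/2$ non-neighbors in the other part, has a perfect matching.
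\end{itemize}

\begin{lemma}\label{bip}
Let $\Gamma$ be a bipartite graph with parts $X$ and $B$, where $|B|\leq\beta$ and $|X|\geq L^6\beta$ for some $\beta\geq1$. Let $B_1\subseteq B$. Suppose that the degrees in $B_1$ are at least $2\beta L$ and those in $B\sm B_1$ are at most $10\beta L$. Then there are $Z\subseteq X$ with $|Z|\leq\beta L$ and an $L^5$-tame family of exactly $|X\sm Z|/2$ linear forests in $\Gamma-Z$ which covers all but at most $2L|X|$ edges of $\Gamma-Z$. At most $|X|/100$ of these forests meet $B\sm B_1$.
\end{lemma}

\begin{proof}
Fix an order on $B_1$. For $x\in X$, define a vector $v_x$ indexed by $B_1$ and one extra coordinate. Its entries at the successive neighbors of $x$ are $1,-1,1,\dots$, its extra entry is $1$, and its other entries are $0$. If $k=\beta L$, then $2^k>(2k+1)^{\beta+1}$. So among any $k$ of these vectors two different subfamilies have the same sum, and thus a nonempty subfamily has a signed sum equal to zero. Removing such subfamilies repeatedly, we find $Z$ with $|Z|\leq\beta L$ and signs $\epsilon_x=\pm1$ such that
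\[\sum_{x\in X\sm Z}\epsilon_xv_x=0.\]
By the extra coordinate, exactly $u=|X\sm Z|/2$ of the signs are positive.

Apply Lemma~\ref{sparse} to the edges between $X\sm Z$ and $B\sm B_1$, and split the resulting forests into forests with at most $L^4$ components. We get at most $10\beta L^4+|X|/L\leq|X|/100$ forests. Add empty ones to obtain $F_1,\dots,F_u$.

We now grow paths $P_1,\dots,P_u$ through $B_1$, keeping $P_i$ vertex-disjoint from $F_i$. One end of each $P_i$ is its \emph{head}, and the heads are distinct vertices of $X\sm Z$. At all times, $P_i\cup F_i$ contains at most $2\beta+1$ vertices of $X$, and each vertex of $X$ lies in at most $\beta+1$ of the graphs $P_i\cup F_i$. Initially, the $P_i$ are the single vertices with positive sign, assigned to the $F_i$ using $(*)$.

Process the vertices $b\in B_1$ in order. When we process $b$, each of its neighbors in $X\sm Z$ will change from a head to a non-head or the reverse. Thus, on reaching $b$, a neighbor $x$ is a head exactly when $\epsilon_xv_x(b)=1$. So exactly half of the neighbors of $b$ in $X\sm Z$ are heads, and each half has size at least $\beta L/2$. By $(*)$, we can match each head $x$ among them to a non-head $x'$ among them so that $x'\notin P_i\cup F_i$, where $x$ is the head of $P_i$. Extend $P_i$ along $xbx'$ and make $x'$ its head. This covers all edges from $b$ to $X\sm Z$. At the end, the forests $P_i\cup F_i$ are as required.
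\end{proof}

The last lemma of this section lets us clear prescribed vertices out of the forests.

\begin{lemma}\label{cutout}
Let $\cF$ be a $K$-tame family and let $T_1,\dots,T_j$, with $j\leq|\cF|$, be vertex sets of size at most four. The $T_i$ can be assigned to distinct forests so that deleting each $T_i$ from its forest leaves a $(K+L)$-tame family.
\end{lemma}

\begin{proof}
Each forest gains at most four components. Choose the assignment uniformly at random. Deleting $T_i$ can make $v$ a new end only if the forest has an edge from $v$ to $T_i$, and at most four forests have one. So $v$ becomes a new end at least $L$ times with probability at most $4^L/L!<1/N$, and a union bound finishes the proof.
\end{proof}

\section{Moving the ends of paths}\label{ends}

The first lemma adds edges to a family of paths without increasing the number of paths. Its proof is the exchange argument of Lov\'asz~\cite{L68}. Here a path may be a single vertex, which then counts twice as an end.

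\begin{lemma}\label{walk}
Let a graph be the edge-disjoint union of a family of paths and a closed trail $W$. Suppose that every vertex on $W$ or adjacent to $W$ is an end of one of the paths, and that some vertex of $W$ is an end at least twice. Then the paths can be modified so as to decompose the whole graph, with each vertex being an end as often as before. Each path gains only vertices of $W$ and changes only in edges meeting $W$.
\end{lemma}

\begin{proof}
We traverse $W$, starting from the vertex which is an end twice. It suffices to insert the next edge $xy$ in such a way that one end moves from $x$ to $y$, since the relevant vertices then all remain ends throughout.

For each neighbor $z$ of $y$, fix a path $P(z)$ ending at $z$. Put $x_0=x$. As long as $y\in P(x_i)$, let $x_{i+1}$ be the vertex just before $y$ when $P(x_i)$ is followed from $x_i$. The edge $x_{i+1}y$ determines its path and the end on the side of $x_{i+1}$, so $x_{i+1}$ determines $x_i$. Since $x_0y$ lies on no path, the $x_i$ are distinct. Hence we reach some $x_t$ with $y\notin P(x_t)$.

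For each $i<t$, replace $x_{i+1}y$ by $x_iy$ in $P(x_i)$. Add $x_ty$ to $P(x_t)$. If a path is changed twice, the changes are on opposite sides of $y$, so all the paths remain paths. The ends $x_0,\dots,x_t$ have been replaced by $x_1,\dots,x_t,y$.
\end{proof}

We will close forests into cycles through a small set of \emph{hubs}. Ends which are not adjacent to the hubs must be moved first, and the following lemma supplies edges for this.

\begin{lemma}\label{hall}
Given a bipartite graph with parts $X'$ and $B'$ and a positive integer $\lambda$, there are $X\subseteq X'$ and $B_0\subseteq B'$ with $|B_0|+|X'\sm X|\leq\lambda|B'|$ such that all neighbors of $X$ lie in $B_0$ and the vertices of $B_0$ can be given disjoint sets of $\lambda$ neighbors in $X$.
\end{lemma}

\begin{proof}
Take a maximal $S\subseteq B'$ with $|N(S)|\leq\lambda|S|$. Put $X=X'\sm N(S)$ and $B_0=B'\sm S$, and apply Hall's theorem.
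\end{proof}

The ends are moved by P\'osa rotations~\cite{P76}. The danger is that many ends arrive at one vertex. However, each arrival by rotation frees an edge at that vertex, so a crowded vertex has enough free edges to pass further ends on.

\begin{lemma}\label{close}
Let $K\geq10$, let $X,B,H$ be disjoint vertex sets in a graph $G$, and let $B_0\subseteq B$. Suppose that $|H|=10K$ and that every vertex of $H$ is adjacent to all of $X_0=(X\cup B)\sm B_0$. Suppose that $G-H$ contains the following, all edge-disjoint:
\begin{itemize}
\item $2K$ \emph{spare} edges from each vertex of $B_0$ to $X$, no two sharing a vertex of $X$;
\item a $K$-tame family of linear forests, none having an edge from $X$ to a vertex outside $X\cup B$;
\item for each forest, at most two \emph{tails}. These are paths, possibly single vertices, which are vertex-disjoint from the forest and from each other. A tail finishes in $X_0$ and has no earlier vertex in $X$. At most $K$ tails finish at any vertex.
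\end{itemize}
Suppose that a forest with one tail has exactly one end outside $X\cup B$ and that the other forests have none. Then, using also edges between $H$ and $X_0$, all but at most $2K|B_0|$ of these edges can be covered by edge-disjoint cycles and paths as follows. A forest with no tail gives at most one cycle. A forest with two tails gives a path between their starting vertices. A forest with one tail gives a path from the start of the tail to the end outside $X\cup B$.
\end{lemma}

\begin{proof}
Each spare edge has an \emph{owner}, initially its vertex in $B_0$, and a \emph{pivot}, its other vertex. Suppose that an end $v$ of a forest $F$ owns a spare edge $vz$, where $z$ is on no tail of $F$.
\begin{itemize}
\item If $z\notin F$, or $z$ is an end of another component, we may add $vz$ to $F$. This is an \emph{extension}.
\item Otherwise, we may add $vz$ and delete another edge $zv'$ so that $F$ remains a linear forest. This is a \emph{rotation}. The edge $zv'$ becomes spare, with owner $v'$ and pivot $z$.
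\end{itemize}
Neither move increases the number of components or affects the edges at a vertex outside $X\cup B$. The pivots remain distinct vertices of $X$.

Let $o(v)$ be the number of spare edges owned by $v$, and let $t(v)$ be the number of forests in which $v$ is an end. The difference $o(v)-t(v)$ can decrease only when $v$ is the pivot of an extension. It then drops by one, and this happens at most once for each $v$. Call $v$ \emph{blocked} if $v\in B_0$ or $t(v)\geq K+7$. It follows that a blocked vertex always owns at least six spare edges.

Suppose that $b\in B_0$ is an end of $F$. We claim that some sequence of moves removes this end and creates at most one new end, which is at a currently unblocked vertex or at the pivot of an extension. To see this, we grow a set $S$ of currently blocked vertices, starting with $\{b\}$. For each $v\in S$ we keep a sequence of rotations which moves the end from $b$ to $v$ and changes only edges between $S$ and its neighbors in $F$.

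The vertices of $S$ own at least $6|S|>3|S|+2$ spare edges. So some $v\in S$ owns one whose pivot $z$ is not in $S$, is not adjacent in $F$ to $S$, and is on no tail of $F$. The sequence for $v$ changes no edge at $z$, so we can follow it by the move along $vz$. We are done if this move is an extension, or a rotation in which $v'$ is unblocked or becomes isolated. Otherwise, $v'$ is a blocked vertex outside $S$ and we add it to $S$. As $S$ cannot grow forever, the claim follows.

By repeating this, we remove all ends from $B_0$ while keeping $t(v)\leq K+8$ for all $v$. At most $2K|B_0|$ edges are still spare. Now arrange the components and tails of each forest into the required cycle or path, joining consecutive ends through a vertex of $H$. Each forest needs at most $K+1$ joins and each vertex takes part in at most $3K$. So at most $7K$ vertices of $H$ are unavailable for any join, and we can choose greedily.
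\end{proof}

\section{Expanders}\label{expanders}

When there are no hubs, we close the forests using expansion. Again, all graphs have at most $N$ vertices.

\begin{definition}
A graph on $m$ vertices is a \emph{$(\gamma,s)$-expander} if, for every vertex set $S$ with $|S|\leq2m/3$, the edges leaving $S$ contain a subgraph with maximum degree at most $s$ and at least $\gamma s|S|$ edges. We call such a subgraph a \emph{witness} for $S$.
\end{definition}

By splitting a witness into $s$ matchings and keeping the largest ones, we see that a $(\gamma,s)$-expander is a $(\gamma,s')$-expander for every positive integer $s'\leq s$.

\begin{lemma}\label{leaf}
Let $c\geq2$ and let $s$ be a positive integer. Every nonempty graph has disjoint vertex sets $X\neq\emptyset$ and $B$ such that $|B|\leq2|X|/c$, at most $s|X|$ edges join $X$ to vertices outside $X\cup B$, and the graph $J$ on $X\cup B$ formed by the edges meeting $X$ is a $(1/(4cL),s)$-expander.
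\end{lemma}

\begin{proof}
Put
\[\partial(S)=\sum_{v\notin S}\min\Big(1,\frac{e(v,S)}{s}\Big),\qquad f(x)=\frac xc\Big(2-\frac{\log x}{\log N}\Big),\qquad f(0)=0.\]
Let $X$ be a minimal nonempty set with $\partial(X)\leq f(|X|)$; the whole vertex set satisfies this inequality. Let $B$ consist of the vertices outside $X$ with at least $s$ neighbors in $X$. The first two conclusions are immediate.

Given a partition $X\cup B=S\cup C\cup T$, put $u=|C|+e_J(S,T)/s$. We claim that $\min(|S|,|T|)\leq cLu$. Write $x=|X|$, $y=|S\cap X|$ and $z=|T\cap X|$, and assume that $y\leq z$. If $z=x$, then $S\subseteq B$ and $u\geq|S|$. Otherwise, minimality gives
\begin{align*}
f(y)+f(z)&\leq\partial(S\cap X)+\partial(T\cap X)\leq f(x)+2u,\\
f(z)&\leq\partial(T\cap X)\leq f(x)-|S\cap B|+u.
\end{align*}
As $x-y-z\leq u$ and $y\leq x/2$, we have $f(x)-f(y)-f(z)\leq u-y/(c\log N)$ and $f(x)-f(z)\leq y+u$. Therefore $y\leq3uc\log N$ and $|S\cap B|\leq y+2u$, which proves the claim.

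Now let $|S|\leq2|X\cup B|/3$. By the max-flow min-cut theorem, the largest subgraph of maximum degree at most $s$ among the edges of $J$ leaving $S$ has $\min_C\big(s|C|+e_J(S\sm C,S^c\sm C)\big)$ edges. Either $|C|\geq|S|/4$, or both $S\sm C$ and $S^c\sm C$ have size at least $|S|/4$. By the claim, the minimum is at least $s|S|/(4cL)$.
\end{proof}

The next lemma is a variant of a connecting result of Buci\'c and Montgomery~\cite{BM}, which builds on a sprinkling argument of Tomon~\cite{T24}; see also~\cite{CJMM,LMS}. We need different parameters, so we include a proof along the same lines.

\begin{lemma}\label{router}
Let $g\geq L$, $t\leq g$ and $s\geq g^{100}$. A $(1/g,s)$-expander on $m$ vertices has a vertex partition $U_1\cup\dots\cup U_t$ and a subgraph $R$ with at most $g^7m$ edges with the following property. Given any list of pairs of vertices, each labeled with one of the $U_i$, such that each vertex is in at most $g$ pairs, the pairs can be joined by edge-disjoint paths in $R$, each with its interior in the set labeling it.
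\end{lemma}

\begin{proof}
Put $k=g^{23}$, $s_1=4s/k$ and $\gamma=1/(16g)$. Split the edges randomly into $k$ \emph{parts}. Fix a part, a set $S$ and a witness for $S$, and consider the largest subgraph of the witness which lies in this part and has maximum degree at most $s_1$. By Markov's inequality at the two ends of each edge, its expected size is at least $s|S|/(2gk)$. By the bounded differences inequality~\cite{M89}, its size is less than half of this with probability at most $\exp(-s|S|/(8g^2k^2))\leq N^{-3|S|}$. So we may assume that every part is a $(\gamma,s_1)$-expander.

Partition the vertices uniformly at random into $t$ classes. With high probability, each has size $(1\pm0.05)m/t$. Put $\ell=gL$. Given a class $U$, a part $J$ and an edge set $F$, say that $S$ \emph{reaches} $v$ if some path in $J-F$ from $S$ to $v$ has its interior in $U$.

\begin{claim}\label{reach}
With high probability, for all $U$, $J$, $S$ and $F$ with $1\leq|S|\leq2m/3$ and $|F|\leq|S|/g^{13}$, the set $S$ reaches more than half of $U$ by paths of length at most $\ell+1$.
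\end{claim}

First fix a nonempty set $S'$ and an edge set $F$. Let $R_0$ consist of $S'$ and its neighbors in $J-F$, put $u=|R_0|$, and suppose that $|S'|+|F|\leq u/g^{11}$. With $r=10t\ell$, we may assume that $U$ contains independent random sets $U^0,U^1,\dots,U^\ell$, where $U^0$ has density $0.9/t$ and the others have density $1/r$. Obtain $R_{i+1}$ from $R_i$ by adding the neighbors of $R_i\cap U^{i+1}$ in $J-F$.

If $|R_i|\leq2m/3$, then the edges of $J-F$ leaving $R_i$ contain a subgraph with maximum degree at most $r$ and at least $\gamma r|R_i|/2$ edges. In expectation, at least $\gamma|R_i|/4$ vertices are added through this subgraph. By the bounded differences inequality, at least $\gamma|R_i|/8$ are added except with probability $\exp(-\gamma^2u/(32r^2))\leq\exp(-u/g^9)$. Hence, except with probability $(\ell+1)\exp(-u/g^9)$, we have $|R_\ell|>2m/3$ and $|R_\ell\cap U^0|\geq0.55m/t$. For each $u\geq g^{11}$ there are at most $N^{3u/g^{11}}$ choices of $(S',F)$. So, with high probability, in every such case $S'$ reaches more than half of $U$ within distance $\ell+1$.

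Now take $S$ and $F$ as in the claim, and delete $F$ from a witness for $S$. Choose $S'\subseteq S$ greedily. While $S'$ has fewer than $\gamma|S|/4$ neighbors in this graph, some vertex of $S$ has at least $\gamma s_1/2$ new neighbors, and we add it. At the end, $u\geq\max(\gamma|S|/4,\gamma s_1|S'|/2)$. Thus $|S'|+|F|\leq u/g^{11}$, and the claim follows.

Fix a partition satisfying the claim. Let $1\leq j\leq m/(5t)$ and $|F|\leq j/g^{13}$. Call a vertex \emph{rich} if it reaches more than half of $U$ within distance $g^3/2$. If a set reaches more than half of $U$ within distance $d$, then one of its halves reaches at least $j$ vertices of $U$ within distance $d$. By Claim~\ref{reach}, that half reaches more than half of $U$ within distance $d+\ell+1$. Repeated halving shows that every set of $j$ vertices contains a rich vertex. Moreover, two rich vertices are joined in $J-F$ by a path of length at most $g^3$ with interior in $U$.

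Consider $P$ pairs, with each vertex in at most $g^3$ of them, and put $j=\lceil P/g^5\rceil$. Join pairs one at a time in $J$, taking $F$ to be the set of edges used so far. As long as $|F|\leq j/g^{13}$, fewer than $P/g^2$ pairs contain a vertex which is not rich. So we can join at least $j/g^{16}\geq P/g^{21}$ pairs. With $g^{22}$ parts, we can therefore join all the pairs. There are enough parts to do this separately for each class.

It remains to choose, for each class $U$, a suitable multigraph of pairs. Place a hypercube on at least $m/(4t)$ vertices of $U$, and take a map $\phi$ from all vertices to the cube which is at most $5t$-to-one. Take $40g^2$ copies of each edge of the cube and $g$ copies of each pair $v\phi(v)$ with $v\neq\phi(v)$. This multigraph has maximum degree at most $g^3$. Let $R$ be the union, over all classes, of the paths representing its edges.

By Bene\v{s}' theorem~\cite{B65}, the pairs of any matching on the vertices of a hypercube can be joined by walks which together use each edge at most four times. The pairs labeled $U$ project under $\phi$ to at most $10g^2$ matchings. They can therefore be joined by edge-disjoint walks in the multigraph with interiors in $U$, and these give the required paths in $R$.
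\end{proof}

\section{Proof of Lemma~\ref{key}}\label{proofmain}

Choose parameters
\[L\ll h_1\ll k_1\ll h_2\ll k_2\ll c\ll s\ll\sigma,\]
each a sufficiently large absolute power of the one before. We use induction on $n$, the case $n=1$ being trivial. We say that the single edges of the decomposition are \emph{discarded}.

Suppose that some set $S$ with $1\leq|S|\leq n/2$ has $e(S,S^c)\leq\sigma|S|$. Discard these edges and apply induction to both sides, with the marking restricted to each. This suffices, since $\log|S|\leq\log n-1$. So we may assume that
\begin{equation}\label{cut}
e(S,S^c)>\sigma|S|\quad\text{whenever }1\leq|S|\leq n/2.
\end{equation}

Let $X^*$, $B^*$ and $J$ be given by Lemma~\ref{leaf}, and put $Y=X^*\cup B^*$ and $M=|X^*|$. Call the at most $sM$ edges from $X^*$ to $V(G)\sm Y$ \emph{stray}. All degrees exceed $\sigma$, so $|Y|\geq\sigma-s$ and $M\geq\sigma/2$. Call a vertex of $Y$ \emph{$k$-full} if it has at least $(1-1/k)M$ neighbors in $X^*$.

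In each of the three cases below, we apply induction to a graph $G'$ with at most $n-M/2$ vertices. We may therefore discard $\sigma M/2$ further edges. Each step discards at most $s^{O(1)}M$ edges, so this allowance is never exceeded. When we pair up marked vertices, the two vertices of a pair always come from the same $A_i$.

\subsection*{Case 1: fewer than $h_2$ vertices are $k_2$-full}

Put $q=100k_2$ and $K=2q^{51}$. Apply Lemma~\ref{router} to $J$ with $g=4cL$ and $t=q(K+3)$, and group the classes into sets $W_1,\dots,W_q$ of $K+3$ classes each. Remove $R$ from $J$ and discard the other edges of $J$ at $k_2$-full vertices. What remains has maximum degree at most $(1-1/k_2)M+|B^*|\leq(1-1/(2k_2))M$. Corollary~\ref{free} covers all but $qL|Y|$ of its edges by a $(K/2)$-tame family of at most
\[\frac M2-\frac M{4k_2}+\frac{6M}q\leq\frac M2-L\]
forests, each avoiding some $W_j$.

Pair up all but at most $L$ vertices of $A\cap X^*$. Use Lemma~\ref{cutout} to assign as many pairs as possible to distinct forests, deleting each pair from its forest. We now join the components of each forest through $R$, to form a path between its assigned pair if it has one and a cycle otherwise. A forest needs at most $K+1$ joins. We label these with distinct classes that avoid the forest and its pair, so Lemma~\ref{router} gives genuine paths and cycles. The number of cycles is at most
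\[\max\Big(0,\ \frac M2-L-\frac{|A\cap X^*|-L}2\Big)\leq\frac{|X^*\sm A|}2.\]
Discard the uncovered edges meeting $X^*$ and apply induction to $G'=G-X^*$, with the restricted marking.

\subsection*{Case 2: at least $h_2$ vertices are $k_2$-full, but fewer than $h_1$ vertices of $X^*$ are $k_1$-full}

Let $H$ be a set of $h_2$ vertices which are $k_2$-full, and put $K=h_2/10$ and $\beta=h_2^2M/k_2$. Let $X_0$ consist of the common neighbors of $H$ in $X^*$ which are not $k_1$-full. The set $B'=Y\sm(X_0\cup H)$ has size at most $2h_2M/k_2$. Apply Lemma~\ref{hall} to the edges between $X_0$ and $B'$ with $\lambda=2K$. This gives $X$, $B_0$ and $2K$ spare edges at each vertex of $B_0$. Put $B=B_0\cup(X_0\sm X)$. Then $|B|\leq\beta$ and $|X|\geq M-2\beta$, and every edge at $X$ is stray or lies within $X\cup B\cup H$.

Split $X$ into $q=100k_1$ sets $W_j$, as equally as possible. The maximum degree of $G[X]$ is at most $(1-1/k_1)M$, so Corollary~\ref{free} gives families $\cF_j$ in $G[X\sm W_j]$ with
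\[|\cF_j|\leq\frac M{2q}-\frac{47M}{q^2}\leq\frac{|W_j|-\beta L}2.\]
Apply Lemma~\ref{bip} to the non-spare edges between $W_j$ and $B$, with $B_1$ the set of vertices of degree at least $2\beta L$. We get a set $Z_j$ and $|W_j\sm Z_j|/2$ forests on $W_j\cup B$. Each is vertex-disjoint from every forest of $\cF_j$, so we can add the forests of $\cF_j$ to distinct ones among them. With $Z=\bigcup_jZ_j$, we obtain a $(K/2)$-tame family of exactly $|X\sm Z|/2$ forests. Discard $L$ of them.

Pair up all but at most $L$ vertices of $A\cap(X\sm Z)$. Assign as many pairs as possible to forests by Lemma~\ref{cutout}, and regard each assigned pair as two one-vertex tails. Lemma~\ref{close} then gives admissible paths with ends in $X\sm Z$ and at most $|(X\sm Z)\sm A|/2$ cycles. Obtain $G'$ from $G$ by deleting $X\sm Z$, the edges inside $Z$, the spare edges and the edges between $H$ and $X_0$. Discard the uncovered edges outside $G'$ and apply induction to $G'$, with the restricted marking.

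\subsection*{Case 3: at least $h_1$ vertices of $X^*$ are $k_1$-full}

Let $H$ be a set of $h_1$ such vertices, and put $K=h_1/10$ and $\beta=2h_1^2M/k_1$. Since $H\subseteq X^*$, at most $h_1|Y|+sM$ edges meet $H$, so we can afford to discard those that end up unused. Let $X_0$ be the common neighborhood of $H$ in $X^*$. The set $B'=Y\sm(X_0\cup H)$ has size at most $2h_1M/k_1$. We choose the index $i$ with which the boundary will be marked as follows.
\begin{itemize}
\item[(a)] If $|A\cap X^*|\geq M/2$, take $i$ with $|A_i\cap X^*|\geq M/(2L)$.
\item[(b)] Otherwise, take $i$ with $2\beta L\leq2^i<4\beta L$.
\end{itemize}
In (a), the boundary will be added to $A_i$. In (b), it will replace $A_i$, so we first connect the present vertices of $A_i$ to $X_0$.

\begin{claim}\label{routes}
In {\rm(b)}, all but at most one vertex of $A_i\sm H$ can be paired up and joined to $X_0$ by edge-disjoint paths in $G-H$, called \emph{routes}, so that paired routes are vertex-disjoint and at most $8L$ routes finish at any vertex. There is a set $Z_0\subseteq X_0$ of size at most $\beta/2$ such that only the last vertex of a route can lie in $X_0\sm Z_0$.
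\end{claim}

\begin{proof}
Put $j=\lfloor|A_i\sm H|/2\rfloor\leq2\beta L$, assume that $j\geq1$, and choose $2j$ vertices of $A_i\sm H$. Give each edge of $G-H$ capacity $1$ and each vertex capacity $j$. Join a source to each chosen vertex by an arc of capacity $1$, and join each vertex of $X_0$ to a sink by an arc of capacity $8L$.

Suppose that some cut has capacity less than $2j$. It contains at most one vertex. Let $S$ and $T$ be the other vertices on its source and sink sides, and suppose that $S$ contains $u$ chosen vertices. We have $|S\cap X_0|<2j$, so $|T|\geq2j\geq u$. By~\eqref{cut},
\[e(S,T)\geq(\sigma-h_1-1)\min(|S|,|T|)\geq u.\]
Each of the other $2j-u$ chosen vertices also contributes at least $1$ to the cut, a contradiction.

Take an integral flow of value $2j$ using as few edges as possible. It is acyclic, and flow leaves a vertex of $X_0$ along an edge only if its sink arc is saturated. Let $Z_0$ be the set of vertices with saturated sink arcs. Split the source into two vertices of outdegree $j$, delete the sink, and apply Lemma~\ref{konig} with $k=j$. Each class gives a pair of vertex-disjoint routes.
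\end{proof}

In (a), there are no routes and $Z_0=\emptyset$.

\medskip\noindent\textbf{The boundary.}
Apply Lemma~\ref{hall} with $\lambda=2K+1$ to the edges between $X_0\sm Z_0$ and $B'$ which are on no route. We obtain $X$, $B_0$ and, for each $b\in B_0$, a set of $2K$ spare edges and one further edge $bx_b$. Put $B=B_0\cup(X_0\sm X)$, so that $|B|\leq\beta$ and $|X|\geq M-2\beta$. Let $\Gamma$ consist of the edges between $X$ and $B$ other than route edges, spare edges and the edges $bx_b$. Let $B_1$ be the set of vertices of $B$ with degree at least $10\beta L$ in $\Gamma$.

If a route meets $B_1$, stop it at its first vertex in $B_1$ and append an edge of $\Gamma$ to a vertex of $X$ lying on no route. This is possible because there are at most $4\beta L$ routes, each with at most one vertex in $X$. Remove the appended edges from $\Gamma$. Every route now has at most two vertices in $X\cup B_1$, and the degrees of $B_1$ in $\Gamma$ are still at least $6\beta L$. Lemma~\ref{bip} gives a set $Z$ and $|X\sm Z|/2$ forests, which we call \emph{inner}.

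\medskip\noindent\textbf{The induction.}
Obtain $G'$ from $G$ by deleting $H$, $X\sm Z$, the edges of the (modified) routes, and all edges at $Z$ other than those of $\Gamma$. Put $A'_k=A_k\sm(X\cup B\cup H)$ for $k\neq i$, and
\[A'_i=\big(A_i\sm(X\cup H)\big)\cup B\cup Z\ \text{ in (a)},\qquad A'_i=B\cup Z\ \text{ in (b)}.\]
This is a marking, since $|B\cup Z|\leq2\beta L$ and, in (a), $|A_i\cap X|\geq2\beta L$. Put $a=0$ in (a) and $a=|A_i\sm(X\cup B\cup H)|$ in (b). Induction decomposes $G'$ using at most
\begin{equation}\label{outside}
\frac{|V(G)\sm(X\cup B\cup A)|+a}2
\end{equation}
cycles. We keep these cycles and the paths with no end in $B\cup Z$, which are admissible in $G$. The other paths are called \emph{inherited}. Let $w\leq2\beta L$ be the number of inherited paths with only one end in $B\cup Z$. Their other ends lie in $A_i\sm(X\cup B)$, and $w=0$ in (b).

\medskip\noindent\textbf{The edges inside $X$.}
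We will apply Lemma~\ref{walk} in an auxiliary graph. An inner forest has at most $2\beta$ vertices in $X$, and a vertex of $X$ lies in at most $\beta$ inner forests. By $(*)$, we can therefore distribute $X\sm Z$ so that each inner forest receives two vertices not on it. Add $4L^5$ new \emph{dummy} vertices. Joining ends through dummies, turn each inner forest into a single path between its two received vertices. Also pair up the vertices of $B\cup Z$ which are not ends of inherited paths and join each pair through a dummy, leaving at most one as a one-vertex path. Each path and each original vertex takes part in at most $L^5+1$ joins, so the dummies can be chosen greedily to make these paths edge-disjoint.

Discard one edge from each nontrivial component of $G[X]$ in which all degrees are even. Join one more dummy to all vertices which now have odd degree in $G[X]$. These edges and the remaining edges of $G[X]$ form a closed trail $W$ through the new dummy. Finally, take each dummy as a one-vertex path. Let $D$ be the set of all dummies.

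Consider all the paths just described, together with the inherited ones. Every vertex of $X\cup B\cup D$ is an end, and each dummy is an end twice. All neighbors of $W$ lie in $X\cup B\cup D$, because the neighbors of $Z$ in $G'$ lie in $B$. So Lemma~\ref{walk} absorbs $W$ into the paths.

Now delete the dummies. The paths become a $5L^5$-tame family of linear forests, with no edge from $X$ to a vertex outside $X\cup B$. Exactly $w$ of the forests have an end outside $X\cup B$, and each of these has just one. Call the others \emph{closed}. Counting the ends of the paths shows that there are at most $(|X\cup B|-w)/2+|D|+1$ closed forests. The inner forests have gained only vertices of $X$. So they lie within $X\cup B$, and all but $|X|/100$ of them lie within $X\cup B_1$. Discard $|D|+1+L$ inner forests. At most
\[\frac{|X\cup B|-w}2-L\]
closed forests remain, and at least $M/4$ of them lie within $X\cup B_1$.

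\medskip\noindent\textbf{Closing up.}
We give tails to the marked vertices. In (b), the vertices of $A_i\sm H$ use their routes, which are already paired. Any other vertex $v\in A\cap(X\cup B)$ has the tail $vx_v$ if $v\in B_0$, and is its own tail otherwise. Using Lemma~\ref{cutout} three times, we assign tails to distinct forests, each time deleting from the forest the at most four vertices which its tails have in $X\cup B_1$.
\begin{enumerate}
\item Each of the $w$ forests which is not closed receives a different vertex of $A_i\cap X$.
\item Pair up, as far as possible, the marked vertices of $B$ whose tails are not routes. These pairs and the pairs of routes number at most $3\beta L$. They all go to forests lying within $X\cup B_1$.
\item Pair up, as far as possible, the remaining marked vertices of $X$. Assign as many of these pairs as possible to the remaining closed forests.
\end{enumerate}
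Each forest is now vertex-disjoint from its tails, and all the hypotheses of Lemma~\ref{close} hold. The paths it gives, together with those kept from $G'$, form an admissible family in $G$.

At most two vertices of each marked set were left unpaired, so at least $(|A\cap(X\cup B)|+a-w)/2-L$ pairs were available. Only closed forests without a pair give cycles. Hence there are at most
\[\max\Big(0,\ \frac{|(X\cup B)\sm A|-a}2\Big)=\frac{|(X\cup B)\sm A|-a}2\]
new cycles. Here we used that $a=0$ in (a), while $a\leq4\beta L\leq M/2-2\beta\leq|X\sm A|$ in (b). Adding~\eqref{outside} gives at most $|V(G)\sm A|/2$ cycles in total.

The uncovered edges outside $G'$ are stray edges, edges at $H$, at most one former edge of each route, unused edges $bx_b$, the edges discarded explicitly above, and those lost in Lemmas~\ref{bip}, \ref{cutout} and~\ref{close}. There are at most $\sigma M/2$ of them. This completes the induction. \qed

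\section{Concluding remarks}

The next step towards Haj\'os' conjecture would be a decomposition of every $n$-vertex graph into at most $n/2$ cycles and $O(n)$ edges. This would strengthen both Theorem~\ref{main} and the Erd\H{o}s--Gallai bound of~\cite{K26,OAI}. Our proof loses logarithmic factors in several places. The most serious loss comes from the stray edges, which we discard in order to separate a set from the rest of the graph. Kim~\cite{K26} handles edges of this kind at the cost of $O(n)$ additional cycles, and we do not know how to do so without additional cycles.

\end{document}
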